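\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}
{\begin{trivlist}\item\textsc{Proof:}~}{\hfill$\Box$\end{trivlist}}
\newenvironment{claim}
{\begin{trivlist}\item\textsc{Claim}~}{\end{trivlist}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ma}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title{An o-minimal field whose standard part is not o-minimal}
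\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a polynomially bounded o-minimal field whose residue field with respect to the convex hull of $\QQ$ is not o-minimal. The same field shows that the constants cannot be omitted from the quantifier elimination theorem of Ealy and Ma\v{r}\'ikov\'a, and that Tressl's signature alternative can fail. For an o-minimal expansion of the real field, we prove that the signature alternative holds in all models of its theory exactly when every definable function is eventually bounded by a primitive recursive function, and that both cases occur.
\end{abstract}

\section{Introduction}

In this paper $R$ denotes an o-minimal expansion of a real closed field, or \emph{o-minimal field} for short. If $V$ is a convex subring of $R$, we give its residue field the structure generated by the residues of the $R$-definable sets. The basic example is the convex hull $\OO$ of $\QQ$, where the residue map is the standard part. The residue field is o-minimal when $V$ is $T$-convex (van den Dries, Lewenberg \cite{DL}), and when $V=\OO$ and $R$ is $\omega$-saturated (Hrushovski, Peterzil, Pillay \cite{HPP}, Ma\v{r}\'ikov\'a \cite{M}). Ealy and Ma\v{r}\'ikov\'a asserted in \cite[Corollary 3.4]{EM1} that saturation is unnecessary. In \cite{EM2} they reported a gap in the argument, and recovered the statement under a hypothesis on the cut of $\OO$ called property $\ast$. The general case was left open.

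Our main result is that the statement is false: there is an o-minimal field $P$ for which the residue field of $(P,\OO)$ is not o-minimal (Theorem \ref{main}). The field $P$ is polynomially bounded. So power-boundedness, which the introduction of \cite{EM2} mentions as an alternative to $\ast$, does not suffice either.

The example also marks the limits of quantifier elimination. By \cite{EM1,EM2}, if $(R,V)$ has o-minimal residue field, or more generally property $\ast$, then it has quantifier elimination and a universal axiomatization relative to $R$ once some constants are named. For $(P,\OO)$ this conclusion fails whichever constants are named. For an $\omega$-saturated $R\succeq P$, the residue field of $(R,\OO)$ is o-minimal, but without constants the theory is not even model complete (Corollary \ref{constants}).

Behind these failures is a cut of a kind not seen before. Tressl's \emph{signature alternative} \cite[Definition 3.16]{T1} says that a cut which is not an edge of a coset of a convex subgroup cannot be definably mapped to the edge of its own invariance group. It holds in models of polynomially bounded theories with archimedean prime model (Tressl \cite{T1,T2}). Freni \cite{Fr} proved it for transserial theories with archimedean prime model, a class of exponentially bounded theories which includes that of $\RR_{\mathrm{an},\exp}$. No counterexample seems to have been known, and $P$ provides one. For an o-minimal expansion $\mathcal S$ of the real field we obtain a complete answer: the signature alternative holds in all models of $\Th(\mathcal S)$ if and only if every definable function has a primitive recursive bound (Theorem \ref{threshold}). Some $\mathcal S$ fail this condition (Corollary \ref{both}).

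We therefore need o-minimal structures with extremely fast functions, together with control over their definable closure. These are built from scratch in Sections 3 and 4, and serve here only as a tool. Transexponential germs in Hardy fields go back to Boshernitzan \cite{B}, and Fu \cite{Fu} has proposed applying the theorem of the complement to a solution of Abel's equation. Playing the valuation inequality against a nonsingular system of equations is Wilkie's method \cite{W1}. The use of a function with generic jets comes from Le Gal \cite{LG}, and the Appendix adapts arguments from \cite{W1} and from Jones, Wilkie \cite{JW}. The appearance of primitive recursion in Section 2 parallels the semiregular cuts of Kirby and Paris \cite{KP}.

\bigskip\noindent
We use the following conventions. A \emph{cut} over $R$ is a nondefinable $1$-type $p$. ``Near $p$'' means on some interval $(a,b)$ with $a,b\in R$ and $a<p<b$. Every definable condition has constant truth value near $p$. For a function $h$, we write $h^{[i]}$ for the $i$-th iterate, $h^{-1}$ for the compositional inverse, and $1/h$ for the reciprocal.

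We let $\UU$ be a sufficiently saturated elementary extension of $\RR$ equipped with all relations. A function on $\UU$ is \emph{standard} if it extends a real function, and \emph{internal} if it is definable with parameters in this full structure. We write $v$ for the valuation of $\OO\subseteq\UU$, $\ma$ for its maximal ideal, and $\st$ for the standard part. \emph{Finite} means in $\OO$, and \emph{infinite} means greater than $\OO$. We write $a\asymp b$ if $v(a)=v(b)$, $a=o(b)$ if $a/b\in\ma$, and $a\sim b$ if $a-b=o(b)$. The letters $i,j,k,m,n,N$ denote standard natural numbers unless we say otherwise.

We rely on three known results. Recall that a convex subring is $T$-convex if it is closed under the continuous $\emptyset$-definable functions $R\to R$.

\begin{fact}[\cite{DL}]\label{DL}
Let $R\preceq R_1$, let $V_1$ be a $T$-convex subring of $R_1$, and suppose $V=V_1\cap R\neq R$. Then $(R,V)\preceq(R_1,V_1)$.
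\end{fact}

\begin{fact}[\cite{W1}, {\cite[Section 5]{D}}]\label{valineq}
Let $\mathcal R_0$ be $\RR_{\mathrm{an}}$, or the real field $\RR_{\mathrm{rexp}}$ with $\exp|_{[0,1]}$, and let $\rk$ denote rank for its definable closure. If $K\subseteq\UU$ is definably closed and of finite rank, then
$$\rk K\geq\rk\st(K\cap\OO)+\dim_\QQ v(K^\times).$$
\end{fact}

\noindent The third is Wilkie's theorem of the complement \cite[Theorem 1.9]{W2}, combined with Khovanskii's Morse-theoretic bound on the number of connected components in terms of nonsingular solutions \cite{Kh}.

\begin{fact}\label{complement}
Let $\psi\colon\RR\to\RR$ be $C^\infty$. Consider systems of $n$ equations in $x_1,\dots,x_n$ given by real polynomials of degree at most $N$ in the $x_l$ and the $\psi^{(j)}(x_l)$, $j<r$. If the number of nonsingular solutions is bounded in terms of $n,N,r$, then the expansion of the real field by $\psi$ is o-minimal.
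\end{fact}

\section{The signature alternative and primitive recursion}

Let $p$ be a cut over $R$. Its invariance group $G=\{a\in R\colon a+p=p\}$ is convex, and $w>G$ if and only if $y<p<y+w$ for some $y\in R$. Let $\hat p$ be the type $G<x<R^{>G}$. The cut $p$ has \emph{signature $0$} if it is not of the form $a\pm\hat p$. Equivalently, for each $y<p$ there is $y'<p$ with $y'-y>G$, and for each $y>p$ there is $y'>p$ with $y-y'>G$.

\begin{definition}
A cut $p$ is {\em exceptional} if it has signature $0$ and some definable function maps $p$ to $\hat p$. The signature alternative holds in $R$ if $R$ has no exceptional cut.
\end{definition}

Let $\mathcal E$ be the set of definable functions which are decreasing near $p$ and map $p$ to $\hat p$. By the monotonicity theorem, a definable $d$ lies in $\mathcal E$ if and only if
\begin{equation}\label{E}
\mbox{for each $w>G$, we have $G<d(y)<w$ for all $y<p$ close enough to $p$.}
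\end{equation}
A definable function \emph{preserves $p$} if it is increasing near $p$ and maps $p$ to $p$.

In the next two lemmas $p$ is exceptional. Replacing $p$ by $-p$ if necessary, we assume $\mathcal E\neq\emptyset$. Since $\hat p$ is nondefinable, $G\neq0$. Thus $V(p)=\{a\colon aG\subseteq G\}$ is a proper convex subring, which we denote by $V$.

\begin{lemma}\label{nu}
Let $d\in\mathcal E$ and put $\nu_d=-1/d'$. Then
\begin{enumerate}
\item $y\mapsto y+d(y)$ preserves $p$;
\item the product $\nu_d\,d$ lies in $\mathcal E$;
\item $\nu_d$ is increasing near $p$ and maps $p$ to the cut $V<x<R^{>V}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y>p$ near $p$ we have $0<d(y)\in G$. As $p$ has signature $0$, for each $z>p$ we get $p<y+d(y)<z$ for all $y>p$ close enough to $p$. This proves (1).

Write $\nu=\nu_d$. If $1\leq a\in V$, then $ad\in\mathcal E$. So $y+ad(y)$ is increasing, and $\nu\geq a$, near $p$. In particular $\nu d\geq d$. The function $\phi=d^{-1}\circ(d/2)$ preserves $p$, and $\phi(y)-y=\nu(\xi)d(y)/2$ for some $\xi$ between $y$ and $\phi(y)$. Since $\nu$ is monotone near $p$,
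$$2(\phi(y)-y)\geq\min\{(\nu d)(y),(\nu d)(\phi(y))\}.$$
The left side is less than any given $w>G$ near $p$. Hence $\nu d$ satisfies (\ref{E}), which proves (2).

Let $a>V$, and take $b\in G$ with $ab>G$. Near $p$ we have $d>b$ and $\nu d<ab$, so $\nu<a$. Thus $\nu$ maps $p$ to the cut of $V$. If $\nu$ were decreasing, then for $p<y<y'$ near $p$ we would have $\nu(y)\in V$, and so $y'-y\leq\nu(y)(d(y)-d(y'))\in G$. This contradicts signature $0$.
\end{proof}

\begin{lemma}\label{nonelem}
There are $(R',V')\succeq(R,V)$ and $a\in R'$ such that $(R\langle a\rangle,V'\cap R\langle a\rangle)$ is not an elementary extension of $(R,V)$. In particular, $V$ is not $T$-convex.
\end{lemma}

\begin{proof}
Fix $d\in\mathcal E$. Near $p$, the set $C=\{y\colon y<p\}$ is defined by $\nu_d(y)\in V$. So $C$ and $G$ are definable in $(R,V)$. In an elementary extension take $a\notin C$ realizing $p$, and suppose that $R\langle a\rangle$ gives an elementary extension of $(R,V)$. Having signature $0$ is a first-order property. So for some $R$-definable function $h$, the element $a$ satisfies
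$$y\notin C\ \wedge\ h(y)\notin C\ \wedge\ y-h(y)>G.$$
This formula then holds for elements $y>p$ of $R$ arbitrarily close to $p$. Put $\eta(y)=y-h(y)$. At these elements $\eta>d$, and $\eta$ becomes smaller than any given $w>G$. Hence $d<\eta<w$ near $p$, and $\eta\in\mathcal E$ by (\ref{E}). But then $\eta(y)\in G$ for $y>p$ near $p$, a contradiction. The last assertion follows from Fact \ref{DL}.
\end{proof}

Put $\Phi_0(n)=n+1$ and $\Phi_{k+1}(n)=\Phi_k^{[n+1]}(n)$. Each $\Phi_k$ is primitive recursive, and each primitive recursive function $\NN\to\NN$ is eventually below some $\Phi_k$. We call a real function $h$ \emph{p.r.\ bounded} if for some $k$ we have $h(n)\leq\Phi_k(n)$ for all large $n$.

\begin{theorem}\label{threshold}
For an o-minimal expansion $\mathcal S$ of the real field, the following are equivalent:
\begin{enumerate}
\item Every $\mathcal S$-definable function $\RR\to\RR$ is p.r.\ bounded.
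\item The signature alternative holds in every model of $\Th(\mathcal S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\implies2$. Suppose $p$ is an exceptional cut over $R\equiv\mathcal S$. Fix $d\in\mathcal E$, and let $\nu=\nu_d$ and $V=V(p)$. Embed $R$ elementarily in the corresponding reduct of $\UU$, and let $Y$ be the convex hull in $\UU$ of $\{y\in R\colon y<p\}$. In this part of the proof $n$ and $i$ may be nonstandard.

\begin{claim}$\!\!\!:$
For each $k$ there is an $R$-definable $\phi_k$ preserving $p$ such that $\Phi_k(n)\leq\nu(\phi_k(y))$ for all sufficiently large $y\in Y$ and all $n\leq\nu(y)$.
\end{claim}

\noindent Take $\phi_0=\nu^{-1}\circ(\nu+1)$. Given $\phi_k$, let $\delta=\max\{\phi_k-\mathrm{id},d\}$. Then $\delta\in\mathcal E$ by (\ref{E}). By Lemma \ref{nu}, the functions
$$\psi=\mathrm{id}+\delta,\qquad\chi=\max\{\mathrm{id},\nu_\delta^{-1}\circ(\nu+1)\},\qquad\phi_{k+1}=(\mathrm{id}+\nu_\delta\,\delta)\circ\chi$$
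preserve $p$. Let $y\in Y$ be large, $n\leq\nu(y)$ and $z=\chi(y)$, so that $n+1\leq\nu_\delta(z)$. Since $\psi\geq\phi_k$ is increasing and $\delta$ is decreasing, internal induction on $i\leq n+1$ gives
$$y\leq\psi^{[i]}(y)\leq z+i\delta(z)\leq\phi_{k+1}(y)\quad\mbox{and}\quad\Phi_k^{[i]}(n)\leq\nu(\psi^{[i]}(y)).$$
The case $i=n+1$ proves the claim.

So the convex hull of $V$ in $\UU$ is closed under every $\Phi_k$. If $h$ is continuous and $\emptyset$-definable, then by (1) there are $k,N$ with $\max_{|x|\leq n}|h(x)|\leq\Phi_k(n)+N$ for all $n$. Hence $V$ is $T$-convex, contradicting Lemma \ref{nonelem}.

\medskip\noindent
$2\implies1$. Let $h$ be definable and not p.r.\ bounded, and let $L$ be its inverse near $+\infty$. Suppose $\phi$ is definable and p.r.\ bounded, with $\phi(x)\geq2x$ for large $x$. Put $\mu=1/(L\circ\phi-L)$, and $a_j=\phi^{[j]}(a_0)$ for a large real $a_0$. Then
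$$L(a_j)=L(a_0)+\sum_{i<j}\frac1{\mu(a_i)}.$$
By o-minimality, each of the inequalities
$$\mu(\phi(x))^2\geq\mu(x)^2+1,\qquad\sqrt{\mu(\phi(x))}\leq\sqrt{\mu(x)}+1$$
is eventually true or eventually false. If the first were false, then $L(a_j)\geq c\sqrt j$ for some $c>0$. So $h(c\sqrt j)\leq a_j$, and $h$ would be p.r.\ bounded because $j\mapsto a_j$ is. If the second were false, then $\mu(a_j)\geq j^2$ and $L$ would be bounded. So both hold, and $\sqrt j\leq\mu(a_j)\leq2j^2$ for large $j$. It follows that $\mu$ tends to $+\infty$ and that $\mu^{-1}$ is p.r.\ bounded. Since $\mu^{-1}(2j^2)\geq\phi^{[2]}(a_{j-2})$ and $a_{j-2}\geq2^{j-2}$, it also follows that $\mu^{-1}\geq\phi^{[2]}$ eventually.

Starting from $\phi_0(x)=2x$ and repeating this step, we get definable functions $\phi_k$ such that for all large $x$,
\begin{equation}\label{ladder}
\phi_{k+1}(x)\geq\phi_k^{[2]}(x),\qquad L(\phi_k(x))-L(x)=1/\phi_{k+1}^{-1}(x).
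\end{equation}
For infinite $x,x'\in\UU$ write $x\lll x'$ if $\phi_k(x)<x'$ for all $k$. In that case there is $c$ with $x\lll c\lll x'$, by saturation. Also, by (\ref{ladder}),
\begin{equation}\label{long}
1/(L(x')-L(x))<\phi_k^{-1}(x)\quad\mbox{for all }k.
\end{equation}

We choose $x_i\lll x_i'$ recursively, and let $R_i$ be generated over $\mathcal S$ by the $x_j,x_j'$ with $j\leq i$. The first pair is arbitrary. Given $x_i,x_i'$, take $c$ with $x_i\lll c\lll x_i'$ and put $w=\max\{x_i,1/(L(x_i')-L(c))\}$. Then $w\lll c$ by (\ref{long}). Choose the next pair so that
$$w\lll x_{i+1}\lll x_{i+1}'<c,\qquad L(x_{i+1}')-L(x_{i+1})\leq1/w,\qquad[x_{i+1},x_{i+1}']\cap R_i=\emptyset.$$
This is possible by saturation. Indeed, by (\ref{ladder}), any finite part of these conditions is satisfied by $x_{i+1}=\phi_{k+1}(w)$ and $x_{i+1}'=\phi_k(x_{i+1})\leq\phi_{k+2}(w)$ for large $k$.

In $R=\bigcup_iR_i$ the nested intervals $[L(x_i),L(x_i')]$ have empty intersection and determine a cut $p$. The $i$-th has length greater than $1/x_i$, and the next has length at most $1/x_i$. So the $1/x_i$ are coinitial in $R^{>G}$, and $1/h$ maps $p$ to $\hat p$. Finally,
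$$L(x_{i+1})-L(x_i)>1/x_i\quad\mbox{and}\quad L(x_i')-L(x_{i+1}')>1/x_{i+1},$$
so $p$ has signature $0$. Thus $p$ is exceptional.
\end{proof}

\section{Fast and slow functions}

\begin{lemma}
There are analytic functions $E_n\colon\RR\to\RR$ with $E_n'>0$ and $E_n'(x)\to+\infty$ as $x\to+\infty$, such that
$$E_0(x)=e^{x-2},\qquad E_{n+1}(x+1)=E_n(E_{n+1}(x)).$$
\end{lemma}

\begin{proof}
We also arrange that $E_n$ has a largest fixed point $a$, with $\rho=E_n'(a)>1$. This holds for $E_0$. Given $E_n$, Koenigs' theorem provides an analytic germ $\kappa$ with $\kappa(0)=a$, $\kappa'(0)=1$ and $\kappa(\rho z)=E_n(\kappa(z))$. Put $E(x)=\kappa(\rho^x)$ near $-\infty$, and extend $E$ to $\RR$ by $E(x+1)=E_n(E(x))$. Then $E'>0$, and $E$ and $E'$ tend to $+\infty$. Let $E_{n+1}(x)=E(x-c)$, where $c$ is a regular value attained by $E(y)-y$.
\end{proof}

Let $A_n=E_n^{-1}$, so $A_0=2+\log$, and let $\lambda_j=A_0^{[j]}$. For infinite $x$ we have $E_n(x-j)>x$ and hence $E_{n+1}(x)>E_n(x)$. Moreover
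$$0<A_n'(x)<1,\qquad A_{n+1}(A_n(x))=A_{n+1}(x)-1,\qquad\lambda_j(E_1(x))=E_1(x-j).$$
For infinite $b$, write $a\ll b$ if $|a|<\lambda_j(b)$ for all $j$. Thus $x\ll E_n(x)$ for infinite $x$ and $n\geq1$. Let $\OO_b$ be the convex ring of all $a$ with $|a|\leq b^N$ for some $N$, and let $\ma_b$ be its maximal ideal.

\begin{definition}
Let $h$ be internal and smooth near $x$, with $h(x)$ infinite. Then $h$ is {\em moderate at $x$} if all $h^{(i)}(x)$ lie in $\OO_{h(x)}$ and $h'(x)$ is a positive unit of this ring. It is {\em steep at $x$} if $\lambda_j\circ h$ is moderate at $x$ for every $j$.
\end{definition}

\begin{lemma}\label{steep}
\begin{enumerate}
\item If $h$ is moderate at $x$ and $n\geq1$, then $E_n\circ h$ is steep at $x$.
\item If $h$ is steep at $x$, then $|h^{(i)}(x)|\leq h(x)^2$ for all $i$, and $h'(x)/h(x)$ is infinite. The derivatives of positive order of $1/h$ at $x$, and of $h^{-1}$ at $h(x)$, are infinitesimal.
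\end{enumerate}
\end{lemma}

\begin{proof}
We first show, by induction on $n$, that each derivative of $E_n$ is eventually bounded by a power of $E_n$. This is clear for $n=0$. Let $n,i\geq1$ and $D=\max\{1,|E_n'|,\dots,|E_n^{(i)}|\}$. The chain rule gives $N$ with $D(x+1)\leq E_n(x+1)^ND(x)^i$ for large $x$. Also $E_n(x+1)\geq E_n(x)^{2i}$ for large $x$. So $\rho=\log D/\log E_n$ satisfies $\rho(x+1)\leq N+\rho(x)/2$, and is bounded near $+\infty$.

Thus $E_n$ is moderate at infinite points. By the chain rule, $E_n\circ h$ is moderate wherever $h$ is. Now (1) follows by induction from
$$\lambda_j\circ E_1\circ h=E_1\circ(h-j),\qquad E_{n+1}\circ h=E_n\circ\big(E_{n+1}\circ(h-1)\big).$$
For (2), let $\ell=A_0\circ h$. Differentiate $h=e^{\ell-2}$, $1/h=e^{2-\ell}$ and $h^{-1}=\ell^{-1}\circ A_0$, and use that every element of $\OO_{\ell(x)}$ is $o(h(x))$. Finally, $h'/h=\ell\cdot(A_0\circ\ell)'$ is infinite at $x$ because $A_0\circ\ell$ is moderate.
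\end{proof}

\begin{definition}
Let $g$ be internal and smooth, with $g'>0$ on a half-line $[x_0,\infty)$, $x_0\in\RR$. Then $g$ is {\em slow} if for all $m$ and all infinite $s$, the derivatives of positive order of $g\circ E_m$ at $s$ lie in $\OO_s$, and the first is a unit of $\OO_s$.
\end{definition}

\begin{lemma}\label{slow}
There is an analytic $\tilde u\colon\RR\to\RR$ such that for every $t\in[0,1]^\NN$, the analytic function
$$f(x)=\tilde u(x)+\sum_{j\geq0}\frac{t_j}{j!}e^{-jx}$$
is slow and tends to $t_0$ at $+\infty$. For each $m$ there is $c>0$ with $t_0-f(E_m(s))\geq c/s$ for all large $s$.
\end{lemma}

\begin{proof}
If $n<m$, the last displayed identity above shows that $A_n\circ E_m=E_{n+1}\circ h$ with $h$ moderate at infinite points. So $A_n\circ E_m$ is steep there. If $n>m$, then $A_n\circ E_m$ is the inverse of such a function. By Lemma \ref{steep}, for all $n,m$, every derivative of $1/(A_n\circ E_m)$ is bounded near $+\infty$.

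Let $\beta_n$ be a positive nonincreasing smooth function which equals $1/A_n$ near $+\infty$. Take $c_n>0$ with $c_n|(\beta_n\circ E_m)^{(i)}|\leq2^{-n}$ on $[0,\infty)$ for all $m,i\leq n$. Let $u\colon\RR\to\RR$ be smooth and equal to $-\sum c_n\beta_n$ on $[1,\infty)$. Then $u$ tends to $0$, each derivative of $u\circ E_m$ is bounded near $+\infty$, and $(u\circ E_m)'(s)\geq c_m/s^2$ for large $s$.

By Whitney's approximation theorem \cite[Lemma 6]{Wh}, there is an analytic $\tilde u$ such that each derivative of $\tilde u-u$, including the $0$-th, is $O(e^{-x})$ at $+\infty$. The same then holds for $f-u-t_0$. As $E_m$ is moderate, each derivative of $(f-u-t_0)\circ E_m$ decays faster than $1/s^2$. Hence the derivatives of $f\circ E_m$ are bounded near $+\infty$, and the first is eventually at least $c_m/(2s^2)$. Integrating gives the last assertion.
\end{proof}

From here to the end of Section 4 we fix a slow function $g$ and an integer $r\geq2$. Put $B_m=A_m\circ g^{-1}$. By slowness, $B_m$ is moderate wherever it is infinite. Since $B_m=E_{m+1}\circ(B_{m+1}-1)$, it is even steep there. We call the $B_m$, and the $E_n$ with $n\geq1$, the \emph{basic functions}. If $h$ is $\lambda_j$ composed with a basic function and $h(x)$ is infinite, then
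\begin{align}
y-x=o(1/h(x))&\implies h(y)\mbox{ is defined and }h(y)\sim h(x),\label{L1}\\
h(y)-h(x)\in\OO&\implies|y-x|\leq1/h(x).\label{L2}
\end{align}
Indeed, on the interval where $h$ runs from $h(x)/2$ to $2h(x)$, we have $|(1/h)'|\leq1$ and $h'/h$ is infinite.

\begin{definition}
A {\em cluster} $c$ consists of a basic function $h_c$, a finite set $X_c\subseteq\UU$ and a point $x_c\in X_c$, such that the {\em height} $H_c=h_c(x_c)$ is infinite and $X_c\subseteq x_c+\ma_{H_c}$. We put $\gamma_c=\log h_c'(x_c)$.
\end{definition}

The next lemma says that every derivative taken at a point of a cluster reveals one more iterated logarithm of the height.

\begin{lemma}\label{cluster}
Let $c$ be a cluster. Let $K$ be a subfield of $\UU$ containing $x$ and $h_c^{(i)}(x)$ for all $x\in X_c$ and $i<r$, as well as $\gamma_c,\lambda_1(H_c),\dots,\lambda_k(H_c)$. Then for each $j<k+r|X_c|$ there is $b\in K$ with $b\sim\lambda_j(H_c)$.
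\end{lemma}

\begin{proof}
Write $h=h_c$, $H=H_c$, $s=r|X_c|$ and $\ell_j=\lambda_j\circ h$. Then $\ell_j'=\ell_j\ell_{j+1}'$. We work with germs at $x_c$ of internal smooth functions. Let $\mathcal D_j$ be the differential ring of germs whose derivatives of all orders $\geq0$ at $x_c$ lie in $\OO_{\ell_j(x_c)}$. Let $\mathcal I$ be the set of germs for which they are all infinitesimal. Then $\ell_j'$ is a unit of $\mathcal D_j$, the set $1+\mathcal I$ is a group, and $(1/\ell_j)\mathcal D_{j+1}\subseteq\mathcal I$. We have
\begin{equation}\label{dagger}
\psi\in\ell_j'(1+\mathcal I)\implies\psi'/\psi\in\ell_{j+1}'(1+\mathcal I).
\end{equation}
For $\psi$ is $\ell_j\ell_{j+1}$ times a unit of $\mathcal D_{j+2}$, so $\psi'/\psi\in\ell_{j+1}'+\mathcal D_{j+2}$, while $(1/\ell_{j+1}')\mathcal D_{j+2}=(1/\ell_{j+1})\mathcal D_{j+2}\subseteq\mathcal I$.

Let $K^\sharp=(K\cap\OO_H)+\ma_H$. This ring contains the reciprocal of each of its infinite elements. For $i<s$, take a divided difference of $h$ of order $i$ with nodes in $X_c$, each used at most $r$ times. It lies in $K$, and equals $h^{(i)}(\xi)/i!$ for some $\xi$ in the convex hull of $X_c$. On this hull $|h^{(i+1)}|\leq2H^2$, by (\ref{L1}) and Lemma \ref{steep}. Hence $h^{(i)}(x_c)\in K^\sharp$ for $i<s$. Using $\ell_{j+1}'=\ell_j'/\ell_j$, we get $\ell_j^{(i)}(x_c)\in K^\sharp$ for $1\leq i<s$ and $j\leq k+1$.

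The field $K$ need not contain $\ell_{k+1}(x_c)$, but it contains the approximation
$$\beta=\log\ell_k'(x_c)=\gamma_c-\sum_{j=1}^k(\ell_j(x_c)-2).$$
The error $\eta=\beta-\ell_{k+1}(x_c)=\log\ell_{k+1}'(x_c)-2$ is a constant in $\mathcal D_{k+2}$. Put $\psi_2=\ell_{k+1}'/(\ell_{k+1}+\eta)$ and $\psi_{j+1}=\psi_j'/\psi_j$. Then $\psi_2\in\ell_{k+2}'(1+\mathcal I)$, so by (\ref{dagger}) we have $\psi_j(x_c)\sim\ell_{k+j}'(x_c)$, which is infinite. By induction on $j=2,\dots,s$, the derivatives of $\psi_j$ at $x_c$ of order at most $s-j$ lie in $K^\sharp$. So $K$ has an element asymptotic to $\ell_j'(x_c)$ for every $j\leq k+s$. Now use $\ell_j=\ell_j'/\ell_{j+1}'$.
\end{proof}

\section{Counting values}

We need the same count in two settings. Each specifies a structure $\mathcal R_0$, a base set $C$, and an elementary substructure $M$ of $\UU$ in the full language.
\begin{enumerate}
\item[(I)] $\mathcal R_0=\RR_{\mathrm{an}}$, $C=M$, and $g$ is standard.
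\item[(II)] $\mathcal R_0=\RR_{\mathrm{rexp}}$, $C=\emptyset$, and $M=\RR$.
\end{enumerate}
Ranks refer to $\mathcal R_0$. We put $Z=M+\OO$, and a bar denotes the image in the $\QQ$-vector space $\UU/Z$.

Differentiating with respect to a $\dcl$-basis of $\UU$ over $C$ gives a map $\dd$ from $\UU$ to a $\UU$-vector space. It satisfies the chain rule for $C$-definable $C^1$-functions, and $\rk(a_1,\dots,a_n/C)$ is the dimension of the span of the $\dd a_i$ (compare \cite{FK}). The map $\theta(u)=e^{-u}\dd(e^u)-\dd u$ is $\QQ$-linear, and in both settings it vanishes on $Z$.

A \emph{pair} $(h,x)$ consists of an internal function $h$ and a point $x$ near which it is smooth. Its \emph{value} is $h(x)$. For a finite set $X$ of pairs, let $\Omega(X)$ be the span of the forms
$$\dd\big(h^{(j)}(x)\big)-h^{(j+1)}(x)\,\dd x\qquad\big((h,x)\in X,\ j<r\big).$$
The field $K(X)=\{a\colon\dd a\in\Omega(X)\}$ is definably closed, and has rank at most $\dim\Omega(X)$ over $C$. We call $X$ \emph{closed} if $x\in K(X)$ for each $(h,x)\in X$. In that case $h^{(j)}(x)\in K(X)$ for $j<r$ as well.

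By the chain rule, the following replacements do not decrease $\Omega(X)$, and they preserve closedness:
\begin{itemize}
\item $(h_1\circ h_2,x)$ by the two pairs $(h_2,x)$ and $(h_1,h_2(x))$;
\item $(h,x)$ by $(h^{-1},h(x))$, if $h'(x)\neq0$;
\item $(y\mapsto h(y-k),x)$ by $(h,x-k)$.
\end{itemize}

Call infinite elements $a,b$ \emph{linked} if $\lambda_i(a)\asymp\lambda_j(b)$ for some $i,j$. A cluster $c$ is \emph{new} if $H_c$ is linked to no element of $M$, and \emph{old} if $x_c+\ma_{H_c}$ meets $M$. In setting (II) every cluster is new. The pairs of $c$ are the $(h_c,x)$ with $x\in X_c$.

\begin{lemma}\label{normal}
By the above replacements, any finite set of pairs $(g,x)$ with $x$ infinite can be turned into a set consisting of pairs $(E_0,u)$ and the pairs of finitely many clusters, such that each cluster is old or new, and no two heights are linked.
\end{lemma}

\begin{proof}
For infinite $a,b$ write $a\approx_nb$ if $A_n(a)-A_n(b)\in\OO$. Then $\approx_0$ is $\asymp$, the relation $\approx_n$ implies $\approx_{n+1}$, and $A_n(a)\approx_{n+1}a$ but $A_n(a)\not\approx_na$. Linked elements are $\approx_1$-equivalent. We treat $g$ first, and then the $E_n$ in decreasing order.

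Choose $m\geq1$ so large that, for all the given points $x,x'$:
\begin{enumerate}
\item[$a)$] if $x\approx_jx'$ for some $j$, then $x\approx_{m-1}x'$;
\item[$b)$] if the $\approx_j$-class of $x$ meets $M$ for some $j$, then its $\approx_{m-1}$-class does;
\item[$c)$] $A_m(x)\not\approx_mx'$.
\end{enumerate}
For given $x,x'$, condition $c)$ fails for at most one $m$, since failure implies $x'\approx_jx\not\approx_jA_j(x)$ for all $j>m$. Using $g^{-1}=E_m\circ B_m$, replace $(g,x)$ by $(B_m,g(x))$ and $(E_m,A_m(x))$. These have values $A_m(x)$ and $x$.

If $x\approx_{m-1}x'$, then (\ref{L2}) for $B_{m-1}$ gives $|g(x)-g(x')|\leq1/E_m(A_m(x)-1)$. So each $\approx_{m-1}$-class yields a cluster for $B_m$. If $A_m(x)$ and $A_m(x')$ are linked, then $x\approx_{m+1}x'$. Hence by $a)$ the heights of these clusters are not linked, and by $b)$ each cluster is old or new. By $c)$, no height is $\approx_m$-equivalent to the value of a remaining pair.

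Now let $n=m,m-1,\dots,1$ in turn, and consider the pairs $(E_n,x)$ present at this stage. Say that infinite $x,x'$ are \emph{related} if $E_n(x-i)-E_n(x'-j)\in\OO$ for some $i,j$. This persists when $i$ and $j$ are both increased by $1$, so it is an equivalence relation. It holds whenever $E_n(x-i)\approx_{n-1}E_n(x'-j)$.

In each class choose integers $k_x\geq1$ such that the elements $E_n(x-k_x+1)$ are congruent modulo $\OO$, and lie in $Z$ if the class is related to an element of $M$. We may add a common integer to the $k_x$ of a class. The $E_n(x-i)$, $i\in\NN$, are pairwise $\approx_{n-1}$-inequivalent. So we can also arrange that no $E_n(x-k_x)$ is $\approx_{n-1}$-equivalent to the value of a present pair $(E_j,y)$ with $j<n$. Replace $(E_n,x)$ by
$$(E_n,x-k_x)\quad\mbox{and}\quad(E_{n-1},E_n(x-i)),\ 1\leq i\leq k_x.$$
By (\ref{L2}), the points $x-k_x$ of one class form a cluster for $E_n$. The pairs for $E_{n-1}$ just created have values $E_n(x-i)$ with $i<k_x$. Thus the heights obtained at stage $n$ are $\approx_{n-1}$-inequivalent to each other and to the values of all remaining pairs.

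Each height or value created at stage $j$ is $\approx_j$-equivalent to the value of the pair it came from. So a height for $B_m$, or a height from a stage $n\geq2$, is linked to no other height of the same or a later stage. At stage $1$, heights $E_1(y)$ and $E_1(y')$ are linked only if $y$ and $y'$ are related. So no two heights are linked. Finally, if a height from stage $n$ is linked to $E_n(y)$ with $y\in M$, then its class is related to $y$. The cluster is then old, by the choice of the $k_x$ and (\ref{L2}).
\end{proof}

Let $X$ be a closed set of pairs $(g,x)$, each $x$ being finite or infinite, and let $X_{\mathrm{fin}}$ consist of those with $x$ finite. Apply Lemma \ref{normal} to the others. Let $N_{\mathrm{new}}$ and $N_{\mathrm{old}}$ be the sums of the numbers $r|X_c\setminus M|$ over the new clusters and over the other clusters, respectively; in setting (II) we count all points of $X_c$. In setting (I) a new cluster has no point in $M$, by (\ref{L1}). So in both settings $N_{\mathrm{new}}=\sum_{c\ \mathrm{new}}r|X_c|$.

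Let $U_0$ be the $\QQ$-span of the $u$ occurring in the pairs $(E_0,u)$ and of the $\gamma_c$ for new $c$. Let $W_k$ be the $\QQ$-span of the $\lambda_j(H_c)$ with $c$ new and $1\leq j\leq k$. Put
$$U_k=U_0+W_k,\qquad W=\bigcup_kW_k,\qquad U=U_0+W.$$
Add the pairs $(E_0,u)$ for the listed generators $u$ of $U_k$, and call the resulting set $X_k$. It is closed, because we have only adjoined, one after another, logarithms of elements of the associated field. Let $K_k=K(X_k)$. These fields increase with $k$, and $K_k$ contains $K(X)$, $U_k$ and $\exp U_k$.

\begin{lemma}\label{count}
For all large $k$:
\begin{enumerate}
\item $\rk(K_k/C)\leq\dim\Omega(X_{\mathrm{fin}})+N_{\mathrm{old}}+N_{\mathrm{new}}+\dim\overline{U_k}$;
\item $\overline{\log|K_k^\times|}\cap\overline U$ has dimension at least $N_{\mathrm{new}}+\dim\overline{U_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms of $(E_0,u)$ are multiples of $\theta(u)$. In setting (I), the forms at a point of $M$ vanish. This gives (1).

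The $\lambda_j(H_c)$ with $c$ new are infinite, and their valuations are distinct and lie outside $v(M^\times)$. So they are linearly independent modulo $Z$. Hence $(U_0+Z)\cap W$ is finite-dimensional, and lies in $W_k$ for large $k$. For such $k$, the $N_{\mathrm{new}}$ elements $\lambda_j(H_c)$ with $k<j\leq k+r|X_c|$ are independent modulo $U_k+Z$. By Lemma \ref{cluster} they lie in $\log|K_k^\times|+\OO$, and so does $U_k$.
\end{proof}

\begin{theorem}\label{omin}
Let $f\colon\RR\to\RR$ be analytic, slow, and bounded on $[0,\infty)$. Then the expansion $\mathcal S_f$ of the real field by $f|_{[0,\infty)}$ is o-minimal.
\end{theorem}

\begin{proof}
We apply Fact \ref{complement} to $\psi(x)=f(x^2)$. Suppose its hypothesis fails for some $n,N$ and $r\geq2$. Then some system with coefficients in a small $\aleph_1$-saturated $M\preceq\UU$ has infinitely many nonsingular solutions in $M$. Let $M^*\preceq\UU$ be an ultrapower of $M$ by a nonprincipal ultrafilter on $\NN$. It contains a nonsingular solution $(x_1,\dots,x_n)\notin M^n$.

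\begin{claim}$1:$
For each $b\in M^*\setminus M$ there is $a\in M$ with $v(b-a)\notin v(M^\times)$.
\end{claim}

\noindent Suppose not. As $\RR\subseteq M$, for each $a\in M$ there is then $a'\in M$ with $b-a'=o(b-a)$. Let $b$ be the class of the sequence $(b_i)$, and take $a_i\in M$ with $b-a_i=o(b-b_i)$. The countably many conditions $|y-a_i|<|a_i-b_i|/j$, $j\geq1$, hold of $b$, hence of some $a\in M$. Then $b-a=o(b_i-a)$ for all $i$. Take $e\in M$ with $e\asymp b-a$. We get $|b_i-a|>j|e|$ for all $i,j$, hence $|b-a|>j|e|$ for all $j$, a contradiction.

\medskip
We work in setting (I) with $g=f$ and $X=\{(f,x_l^2)\colon l\leq n\}$. Applying $\dd$ to the equations and inverting the Jacobian matrix shows that each $x_l$ lies in $K(X)$. So $X$ is closed. Also $\Omega(X_{\mathrm{fin}})=0$, since $f$ is analytic. The points of the clusters and the elements of $U$ are obtained from the $x_l$ by standard functions, so they lie in $M^*$.

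\begin{claim}$2:$
$\rk(K_k/M)\geq N_{\mathrm{old}}+\dim v(K_k^\times)/v(M^\times)$.
\end{claim}

\noindent Let $z_1,\dots,z_e\in K_k$ have valuations independent over $v(M^\times)$. Let $a$ be the finite tuple consisting of the $z_i$ and of the $x$ and $h_c^{(j)}(x)$, for $c$ old, $x\in X_c\setminus M$ and $j<r$. Take a finite $M_0\subseteq M$ with $\rk(a/M_0)\leq\rk(K_k/M)$. Let $a_1,\dots,a_m$ realize the type of $a$ over $M$ in the full language, with the type of each over $M$ and its predecessors finitely satisfiable in $M$.

By finite satisfiability, an element definable over $Ma_i$ which equals an element definable over $Ma_1\dots a_{i-1}$ lies in $M$. Likewise, if two such elements have the same valuation, it lies in $v(M^\times)$. So the copies of the points $x$ are distinct, and the $me$ copies of the $z_i$ have valuations independent over $v(M^\times)$.

For an old cluster $c$, take $x^0\in M\cap(x_c+\ma_{H_c})$. Then $H_c\sim h_c(x^0)\in M$, and all copies of $X_c\setminus M$ lie in $x^0+\ma_{H_c}$. Their union, if nonempty, is therefore a cluster $c'$ with $m|X_c\setminus M|$ points and height asymptotic to $H_c$. Let $K'$ be the definable closure of $M_0$, the $a_i$ and the $\gamma_{c'}$. By Lemma \ref{cluster}, $v(K'^\times)$ contains $v(\lambda_j(H_c))$ for $j<mr|X_c\setminus M|$. These $mN_{\mathrm{old}}$ values lie in $v(M^\times)$, and they are independent because no two heights are linked. If there are $N_0$ old clusters, Fact \ref{valineq} gives
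$$|M_0|+N_0+m\rk(K_k/M)\geq me+mN_{\mathrm{old}}.$$
Letting $m$ tend to infinity proves the claim.

\medskip
The logarithm identifies $v(K_k^\times)/v(M^\times)$ with $\overline{\log|K_k^\times|}$. So Claim 2 and Lemma \ref{count} show that, for $K=\bigcup_kK_k$,
\begin{equation}\label{noroom}
\log|K^\times|\subseteq U+Z.
\end{equation}
We now contradict this by an infinite descent.

First we find $b_0\in K$ such that $v(b_0)\notin v(M^\times)$ and $\log|b_0|\ll H_c$ for every new $c$. If there is no new cluster, apply Claim 1 to some $x_l\notin M$. Otherwise let $c$ be the new cluster of least height, and let $b_0=x_c-a$ be given by Claim 1. Then $b_0\in\OO x_c$, since otherwise $b_0\sim-a$. Also $x_c\ll H_c$; when $h_c$ is some $B_m$, this holds because $f$ is bounded. If $|b_0|\leq1/\lambda_j(H_c)$ for some $j$, then (\ref{L1}) would give $\lambda_{j+1}(H_c)\sim\lambda_{j+1}(h_c(a))\in M$, although $c$ is new. So $b_0\ll H_c$ and $1/b_0\ll H_c$, as required.

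Suppose $b_i\in K$ and $v(b_i)\notin v(M^\times)$. Then $\log|b_i|\notin Z$, so by (\ref{noroom}) we have $\log|b_i|\in u+Z$ for some $u\in U\setminus Z$. By Claim 1, take $b_{i+1}\in u+M\subseteq K$ with $v(b_{i+1})\notin v(M^\times)$. Then $|b_{i+1}|$ is infinite. Since $b_{i+1}$ cannot cancel against an element of $Z$, we have $b_{i+1}\in\OO\log|b_i|$.

Thus $b_1,b_2,\dots$ lie in $U+M$, satisfy $b_{i+1}=o(b_i)$, and are $\ll H_c$ for every new $c$. These elements and the $\lambda_j(H_c)$, for $c$ new, have distinct negative valuations outside $v(M^\times)$. So they are linearly independent modulo $Z$. This is impossible, because $U/W$ is finite-dimensional.
\end{proof}

\begin{corollary}\label{both}
There is an o-minimal expansion of the real field whose theory has a model in which the signature alternative fails.
\end{corollary}

\begin{proof}
Let $f$ be as in Lemma \ref{slow}. The function $h(x)=f^{-1}(t_0-1/x)$ is definable in $\mathcal S_f$. For each $m$ there is $c>0$ with $h(x)\geq E_{m+1}(cx)\geq E_m(x)$ for large $x$. If $\Phi_k\leq E_m$ eventually, then for large $n$,
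$$\Phi_{k+1}(n)\leq E_m^{[n+1]}(n)\leq E_{m+1}(2n+1)\leq E_{m+2}(n).$$
So $h$ is not p.r.\ bounded, and Theorem \ref{threshold} applies.
\end{proof}

\section{A non-o-minimal residue field}

We deform a slow function $f$ infinitesimally, so that it passes its former limit $\alpha$ at the cut of $\OO$. The work is to show that no definable element has standard part $\alpha$. For this we choose $f$ generically.

\begin{lemma}\label{generic}
In Lemma \ref{slow} we can choose $t$ so that $\alpha=t_0$ and $f$ have the following property. For all $n\geq0$, all distinct $\xi_1,\dots,\xi_n\in\RR$ and all $s_1,\dots,s_n\in\NN$, the tuple consisting of $\alpha$, the $\xi_i$ and the $f^{(j)}(\xi_i)$ with $j<s_i$ has rank at least $1+\sum s_i$ in $\RR_{\mathrm{rexp}}$.
\end{lemma}

\begin{proof}
Deleting an entry lowers the rank by at most one, so we may assume all $s_i$ equal $s$. A tuple of rank at most $ns$ lies in a $\emptyset$-definable $C^1$-cell $\Gamma\subseteq\RR^{1+n+ns}$ of dimension at most $ns$, and there are countably many such cells. The set of $t$ for which one of our tuples lies in $\Gamma$ is $\sigma$-compact. We show that it is null for the product measure.

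Fix $t_j$ for $j>ns$. For distinct $\xi_i$, the map $(t_0,\dots,t_{ns})\mapsto(\alpha,(f^{(j)}(\xi_i))_{i,j})$ is an affine bijection, by Hermite interpolation at the nodes $0,e^{-\xi_1},\dots,e^{-\xi_n}$. It depends smoothly on the $\xi_i$. So the bad $(t_0,\dots,t_{ns})$ lie in the image of an open part of $\Gamma$ under a $C^1$-map to $\RR^{ns+1}$, which is null. Now apply Fubini's theorem.
\end{proof}

Fix such $f$ and $\alpha$, and a real $x_0\geq1$ with $f'>0$ on $[x_0,\infty)$. Choose rationals with $f(x_0)<q_0'<q_0<\alpha<q_1<q_1'$, and let $I=(q_0',q_1')$. For small real $e>0$ the function
$$f_e=f+\frac e{\alpha-f}$$
has positive derivative on $[x_0,\infty)$ and tends to $+\infty$. Its inverse $F_e$ is analytic near the closure of $I$. The family $(F_e)$ is definable in $\mathcal S_f$.

Fix a positive infinitesimal $\epsilon\in\UU$, and let $F=F_\epsilon$. Put
$$\mathcal M=(\UU,+,\cdot,<,F|_{[q_0,q_1]}),$$
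and let $P$ be the definable closure of $\emptyset$ in $\mathcal M$. By Theorem \ref{omin}, $\mathcal M$ is o-minimal, so $P\preceq\mathcal M$.

Every nonzero germ $h$ at $+\infty$ definable in $\mathcal M$ is asymptotic to $cx^q$ for some $c\neq0$ and $q\in\QQ$. Indeed, this is true for real $e$ in place of $\epsilon$, where we have a reduct of $\RR_{\mathrm{an}}$. For a fixed formula, $q=\lim xh'(x)/h(x)$ is an $\mathcal S_f$-definable function of $e$ and the parameters. Having rational values, it takes only finitely many, and the statement transfers. In particular $P$ is polynomially bounded.

\begin{theorem}\label{main}
The polynomially bounded o-minimal field $P$ has the following properties.
\begin{enumerate}
\item No element of $P$ has standard part $\alpha$.
\item The residue field of $(P,\OO)$ is not o-minimal.
\item The cut $p$ of $\alpha$ over $P$ is exceptional, and $V(p)$ is the convex hull of $\QQ$.
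\end{enumerate}
\end{theorem}

\begin{proof}
The function $f_\epsilon$ is slow. For $f_\epsilon=w\circ f$ with $w(y)=y+\epsilon/(\alpha-y)$, we have $w'\geq1$, and $1/(\alpha-f(E_m(s)))\in\OO_s$ for infinite $s$ by Lemma \ref{slow}. For finite $x\geq x_0$ we have $\st f_\epsilon^{(j)}(x)=f^{(j)}(\st x)$.

Suppose $a\in P$ and $\st a=\alpha$. By Proposition \ref{implicit} in the Appendix, $a$ is the first coordinate of a nonsingular solution $y\in I^n$ of $n$ polynomial equations over $\QQ$ in the $y_l$ and the $F^{(j)}(y_l)$, $j<r$, for some $r\geq2$. We work in setting (II) with $g=f_\epsilon$. The pairs $(F,y_l)$ form a closed set. Hence so does $X=\{(f_\epsilon,F(y_l))\colon l\leq n\}$, and $a\in K(X)$. Let $k$ be large. Lemma \ref{count} gives
$$\rk K_k\leq r|X_{\mathrm{fin}}|+N_{\mathrm{new}}+\dim\overline{U_k},\qquad\dim v(K_k^\times)\geq N_{\mathrm{new}}+\dim\overline{U_k}.$$
By Fact \ref{valineq}, $\st(K_k\cap\OO)$ has rank at most $r|X_{\mathrm{fin}}|$.

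Let the $\xi_i$ be the distinct standard parts of the points of $X_{\mathrm{fin}}$, and let $s_i$ be $r$ times the number of points with standard part $\xi_i$. Taking standard parts of divided differences of $f_\epsilon$ at these points, we see that $\st(K_k\cap\OO)$ contains $f^{(j)}(\xi_i)$ for all $j<s_i$. It also contains the $\xi_i$ and $\alpha$. By Lemma \ref{generic} its rank is at least $1+r|X_{\mathrm{fin}}|$. This contradiction proves (1).

For $y\in[q_0,q_1]$, the value $F(y)$ is finite exactly when $\st y<\alpha$. So in the residue field $\mathbf k\subseteq\RR$ of $P$, the residue of the graph of $F$ projects onto $[q_0,\alpha)\cap\mathbf k$. By (1) this set has no supremum in $\mathbf k$, which proves (2). By (1) again, $\alpha$ determines a cut $p$ over $P$ of signature $0$, whose invariance group consists of the infinitesimals. The function $1/F$ satisfies (\ref{E}), which proves (3).
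\end{proof}

In the next corollary, as in \cite{EM2}, the language of an o-minimal field has a symbol for each $\emptyset$-definable function, and we add a predicate for $\OO$.

\begin{corollary}\label{constants}
\begin{enumerate}
\item No expansion of $(P,\OO)$ by constants has both quantifier elimination and a universal axiomatization. The cut of $\OO$ in $P$ does not have property $\ast$.
\item If $R\succeq P$ is $\omega$-saturated, then $(R,\OO)$ has o-minimal residue field, but $\Th(R,\OO)$ is not model complete.
\end{enumerate}
\end{corollary}

\begin{proof}
Quantifier elimination and a universal axiomatization would make all substructures of models elementary, contrary to Lemma \ref{nonelem}. By \cite[Theorem 4.12]{EM2}, property $\ast$ therefore fails.

In (2), the residue field is o-minimal by \cite{HPP,M}. The set $B=\{y\in R\colon\st y=\alpha\}$ is nonempty and $\emptyset$-definable in $(R,\OO)$: it consists of the $y\in[q_0,q_1]$ such that $F(y)\notin\OO$, while $F(z)\in\OO$ whenever $q_0\leq z$ and $y-z>\ma$. Suppose $B$ is existentially definable without parameters, and let $b\in B$. Taking maxima and minima of absolute values of terms, we find a formula
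$$\exists z\;\big(\sigma(y,z)\wedge u(y,z)\in\OO\wedge w(y,z)\notin\OO\big)$$
which holds of $b$ and implies $y\in B$. Here $\sigma$, $u$ and $w$ are $\emptyset$-definable in $R$, with $u\geq0$ and $0\leq w\leq F(q_1)$. Take $n$ with $u(b,z)\leq n$ for some witness $z$, and put
$$h(y)=\sup\big(\{0\}\cup\{w(y,z)\colon\sigma(y,z),\ u(y,z)\leq n\}\big).$$
Then $h$ is $\emptyset$-definable in $R$, $h(b)$ is infinite, and $h(y)$ is infinite only for $y\in B$. But $h$ is monotone near the cut of $\alpha$ over $P$. So $h(q)\geq h(b)$ for some rational $q$, whereas $q\notin B$.
\end{proof}

\section{Appendix -- definable elements are nonsingular solutions}

We keep the notation introduced before Theorem \ref{main}. Let $\mathcal A_n$ be the ring of functions on $I^n$ generated over $\QQ$ by the coordinates $x_l$ and the $F^{(j)}(x_l)$. It is closed under partial derivatives. We use the following consequence of the valuation property.

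\begin{fact}[{\cite[Corollary 1.12]{Ka}}]\label{spherical}
A power-bounded o-minimal field with a proper $T$-convex subring has an immediate elementary extension which is spherically complete.
\end{fact}

\begin{lemma}\label{derivation}
Let $\partial$ be a derivation of $P$ such that $\partial(F^{(j)}(y))=F^{(j+1)}(y)\,\partial y$ for all $j$ and all $y\in P\cap[q_0,q_1]$. Then $\partial=0$.
\end{lemma}

\begin{proof}
Let $0<\tau<P^{>0}$. With respect to the convex hull of $P$, the field $P\langle\tau\rangle$ has residue field $P$ and value group $\QQ$. By Fact \ref{spherical} and Kaplansky's uniqueness theorem, the Hahn field $P((\tau^\QQ))$ can be made into an elementary extension of $P$. Each $F^{(j)}$ is bounded on $[q_0,q_1]$ by an element of $P$, and the value group is archimedean. So by Taylor's formula,
$$F^{(j)}(z+\eta)=\sum_iF^{(j+i)}(z)\,\eta^i/i!$$
whenever $z,z+\eta\in[q_0,q_1]$ and $\eta$ has positive valuation.

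Let $\partial$ act on the coefficients of Hahn series. Then $\sigma=\sum_i\tau^i\partial^i/i!$ is a continuous automorphism of the ordered field $P((\tau^\QQ))$. The hypothesis and Fa\`a di Bruno's formula give $\sigma(F^{(j)}(y))=F^{(j)}(\sigma y)$ for $y\in P\cap[q_0,q_1]$. By the displayed formula, $\sigma$ commutes with $F$ on all of $[q_0,q_1]$. So $\sigma$ fixes $P=\dcl(\emptyset)$ pointwise, and $\partial=0$.
\end{proof}

\begin{proposition}\label{implicit}
Every $a\in P\cap[q_0,q_1]$ is the first coordinate of a nonsingular common zero $y\in I^n\subseteq\UU^n$ of $n$ elements of $\mathcal A_n$, for some $n$.
\end{proposition}

\begin{proof}
For $y\in I^n$ let $\mathcal N(y)$ be the span of the gradients at $y$ of the elements of $\mathcal A_n$ which vanish at $y$. Call $y$ \emph{good} if $y_1=a$ and $(1,0,\dots,0)\in\mathcal N(y)$.

We first find a good point. By Lemma \ref{derivation}, the K\"ahler differentials of $P$ over $\QQ$ are spanned by the forms $\dd(F^{(j)}(y))-F^{(j+1)}(y)\,\dd y$. So $\dd a$ is a combination of such forms at finitely many points $y_1=a,y_2,\dots,y_n$ of $P\cap[q_0,q_1]$. If this $y$ were not good, there would be $\xi\in P^n$ orthogonal to $\mathcal N(y)$ with $\xi_1=1$. Then $Q(y)\mapsto\nabla Q(y)\cdot\xi$, for $Q\in\mathcal A_n$, would be well defined, and would extend to a derivation of $P$ killing these forms but not $\dd a$. So $y$ is good.

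Keeping $n$ fixed, take a good $y\in I^n$ for which $k=\dim\mathcal N(y)$ is maximal. We must show that $k=n$. Choose $Q_1,\dots,Q_k\in\mathcal A_n$ vanishing at $y$, and a $k\times k$ minor $\Delta$ of their Jacobian matrix with $\Delta(y)\neq0$. Let $Y$ be the internal connected component of $y$ in the manifold
$$\{x\in I^n\colon Q_1(x)=\dots=Q_k(x)=0,\ \Delta(x)\neq0\}.$$
By Cramer's rule there are vector fields $D_1,\dots,D_{n-k}$ with coefficients in $\mathcal A_n$ which form a basis of each tangent space of this manifold.

\begin{claim}$\!\!\!:$
If $z\in Y$ and $\dim\mathcal N(z)=k$, then every $Q\in\mathcal A_n$ vanishing at $z$ vanishes on $Y$.
\end{claim}

\noindent The hypothesis gives $D_iQ(z)=0$ for all $i$. By induction, all iterated derivatives of $Q$ along the $D_i$ vanish at $z$. Now replace $\epsilon$ by a small real $e$. The manifold and $Q$ become real analytic. The order of vanishing of $Q$ on the manifold at a point $x$, when finite, is $\lim_{\rho\to0}\rho\mu'(\rho)/\mu(\rho)$, where $\mu(\rho)$ is the maximum of $|Q|$ on the manifold within distance $\rho$ of $x$. It is thus an $\mathcal S_f$-definable integer-valued function of $(e,x)$, and so is bounded by some $N$. Hence vanishing of the derivatives of order at most $N$ at $x$ forces $Q$ to vanish on the component of $x$. This statement transfers to $\epsilon$, which proves the claim.

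\medskip
Since $y$ is good, the functions $D_ix_1$ vanish at $y$, and hence on $Y$. So $x_1=a$ on $Y$, and every point of $Y$ is good. By maximality, $\dim\mathcal N(z)=k$ for all $z\in Y$. By the claim, an element of $\mathcal A_n$ with a critical point on $Y$ is constant on $Y$.

The function $\Delta^2\prod_l(x_l-q_0')(q_1'-x_l)$ is positive on $Y$ and tends to $0$ at the frontier of $Y$. It therefore attains a maximum on $Y$, and is constant. So $Y$ is closed and bounded. Each coordinate function then attains a maximum on $Y$, and is constant too. Thus $Y$ is a point, and $k=n$.
\end{proof}

\end{document}
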